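\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\Gamma}
\newcommand{\Rb}{\bar{R}}
\newcommand{\Sbar}{\bar{S}}

\begin{document}

\title[Toroidalization by a degree count]
{Toroidalization of generating sequences\\ by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a finite extension of two dimensional function fields over
an algebraically closed field of characteristic 0, and a valuation of
the larger field. Ghezzi, H\`a and Kashcheyeva proved that, after
quadratic transforms, the valuation and its restriction have
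generating sequences related in a toroidal way. We give a short proof
which uses neither a monomialization theorem for morphisms nor key
polynomials. In the essential case we blow up only the smaller ring
and normalize it in the larger field. A single count of dimensions
shows that the resulting ring is regular and that the extension is
monomial. The generating sequences are then read off from the value
semigroups.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic 0.
A local domain $A$, with maximal ideal $m_A$, is called
{\it algebraic} when it is a localization of a finitely generated
$\kk$-algebra.

The following data are fixed. The fields $K\subset K^*$ are algebraic
function fields of transcendence degree 2 over $\kk$, and $\nu^*$ is
a nontrivial $\kk$-valuation of $K^*$ whose restriction to $K$ is
$\nu$. The valuation rings are $V\subset V^*$, the value groups are
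$\Gm\subset\Gm^*$, and $e=[\Gm^*:\Gm]$. Finally, $R$ and $S$ are
algebraic regular local rings with quotient fields $K$ and $K^*$, and
each ring in the chain $R\subset S\subset V^*$ is dominated by the
next.

For a map of nonsingular curves, a local parameter below is a unit
times a power of a local parameter above. A valuation on a surface is
usually not determined by the values of two parameters, and their
role is taken by the generating sequences of Spivakovsky \cite{Spi}.
For a local domain $A$ dominated by a valuation $\omega$, write
$$
\Sigma(A)=\omega(A\setminus\{0\}),\qquad
I_\gamma=\{f\in A\mid \omega(f)\ge\gamma\}.
$$
Nonzero elements $Q_0,Q_1,\dots$ of $m_A$ form a {\it generating
sequence} of $\omega$ in $A$ when, for each $\gamma\in\Sigma(A)$, the
monomials in the $Q_i$ of value at least $\gamma$ generate
$I_\gamma$. The sequence is {\it minimal} when no proper subsequence
has this property.

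Our purpose is to give a simple proof of the following theorem of
Ghezzi, H\`a and Kashcheyeva \cite[Theorem 1.1]{GHK}. Their notion of
toroidal structure is spelled out in Section \ref{statement}.

\begin{theorem}\label{main}
There are sequences of quadratic transforms $R\to\Rb$ and
$S\to\Sbar$ along $\nu^*$, with $\Sbar$ dominating $\Rb$, for which
the map between generating sequences of $\nu$ in $\Rb$ and of $\nu^*$
in $\Sbar$ has a toroidal structure.
\end{theorem}

The difficult case is that of a non-discrete group $\Gm^*\subset\QQ$.
The proof in \cite{GHK} starts from the Strong Monomialization
theorem of Cutkosky and Piltant \cite[Theorem 4.8]{CP}, builds
explicit generating sequences, and follows them through quadratic
transforms. This method was carried over to defectless extensions in
positive characteristic by Ghezzi and Kashcheyeva \cite{GK}, and to
arbitrary ground fields of characteristic 0 by Cutkosky and Vinh
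\cite{CV}.

The shortest earlier route known to us, and the closest to ours, is
through the work of Cutkosky \cite{C1}. It has three parts. First,
both rings are blown up until their parameters satisfy $u=x^e\delta$
and $v=y$, with $\delta$ a unit \cite[Theorem 3.3]{C1}. This rests on
a formula for the degree of an extension of complete local rings,
proved with integrally closed ideals and Zariski's Main Theorem, and
on a Galois theoretic comparison of that degree with $e$
\cite[Propositions 3.1 and 3.4]{C1}. Next, the associated graded
rings along the valuation are compared \cite[Section 4]{C1}. Last,
the structure theory of \cite{Spi} is needed to pass from graded
rings to minimal generating sequences.

Our proof of this case has the following steps.

\begin{enumerate}
\item[(1)] We blow up $R$ alone and take its normalization $B$ in
$K^*$. At the center on $B$ of an extension $\nu_j$ of $\nu$, with
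ramification index $e_j$, a regular parameter $u$ of the blown-up
ring is a unit times an $e_j$-th power. So this center contributes at
least $e_j$ to the length $[K^*:K]$ of the closed fiber. But
$\sum e_j=[K^*:K]$. This forces $B$ to be regular, and gives the form
$u=x^e\delta$, $v=y$ at once (Proposition \ref{count}).

\item[(2)] A count of cosets shows that a sequence is a generating
sequence as soon as its values generate the semigroup (Lemma
\ref{nondiscrete}). Hence no polynomials have to be constructed.

\item[(3)] The semigroup above is generated by the semigroup below
and $\nu^*(x)$ (Lemma \ref{semigroup}). It remains to choose any
elements whose values are the minimal generators.
\end{enumerate}

Besides standard commutative algebra, we quote only the classical
facts listed at the start of Section \ref{easycases}, all of which
were in print by 1960.

Several ideas are borrowed. Comparing a local degree with $e$ is the
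method of \cite[Section 7]{CP} and \cite{C1}, and the statement of
Proposition \ref{count} is known from those papers. The regularity of
a normalization along a valuation was studied by Abhyankar
\cite{Ab2}. Separating the extensions of $\nu$ by blowing up is a
standard device; see \cite{C2}. Step (3) is Cutkosky's argument with
module generators whose values lie in distinct cosets (see \cite{C1}
and the introduction of \cite{C3}). The statements of Section
\ref{criteria} belong to the theory of \cite{Spi}. The contribution
of this note is the direct arguments in (1) and (2), which replace
the first and last parts of the earlier route.

\section{Statement of the result}\label{statement}

As in \cite[Section 2]{GHK}, the toroidal structure in Theorem
\ref{main} depends on the type of $\nu^*$. Below, $\delta$ and
$\epsilon$ stand for units of $\Sbar$, and exponents are nonnegative
integers.

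\begin{itemize}
\item[(1)] {\it $\nu^*$ is divisorial.} Then $\Rb=V$ and
$\Sbar=V^*$. Their regular parameters $u$ and $x$ satisfy
$u=x^a\delta$, and $\{u\}$ and $\{x\}$ are minimal generating
sequences.

\item[(2)] {\it $\nu^*$ has rank 2.} There are regular parameters
$(u,v)$ of $\Rb$ and $(x,y)$ of $\Sbar$ which are minimal generating
sequences and satisfy
$$u=x^ay^b\delta,\qquad v=y^d\epsilon,\qquad ad\ne0.$$

\item[(3)] {\it $\nu^*$ has rank 1 and rational rank 2.} The same
holds with
$$u=x^ay^b\delta,\qquad v=x^cy^d\epsilon,\qquad ad-bc\ne0.$$

\item[(4)] {\it $\Gm^*$ is a non-discrete subgroup of $\QQ$.} There
are regular parameters $(u,v)$ of $\Rb$ and a minimal generating
sequence $\{H_i\}_{i\ge0}$ of $\nu^*$ in $\Sbar$ with
$$u=H_0^a\delta,\qquad v=H_1.$$
All $H_i$ with $i\ge1$ lie in $\Rb$, and $\{u,H_1,H_2,\dots\}$ is a
generating sequence of $\nu$ in $\Rb$.

\item[(5)] {\it $\Gm^*\cong\ZZ$ and $\nu^*$ is not divisorial.} There
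are regular parameters $(u,v)$ of $\Rb$ and $(x,y)$ of $\Sbar$ with
$u=x^a\delta$, $\Gm=\ZZ\nu(u)$ and $\Gm^*=\ZZ\nu^*(x)$. For suitable
$T_i\in\Rb$, the sequences $\{u,T_1,T_2,\dots\}$ and
$\{x,T_1,T_2,\dots\}$ are non-minimal generating sequences in $\Rb$
and $\Sbar$ respectively.
\end{itemize}

In cases (4) and (5) we will obtain $a=e$.

\section{Valuations and quadratic transforms}\label{easycases}

Let $A$ be a two dimensional algebraic regular local ring, so that
$A/m_A=\kk$. Let $W$ be a valuation ring of its quotient field which
dominates $A$, and let $A=A_0\to A_1\to\cdots$ be the quadratic
transforms along $W$. We use the following facts.

\begin{itemize}
\item[(F1)] If $W/m_W\ne\kk$, then $W=A_i$ for some $i$. If
$W/m_W=\kk$, then all $A_i$ are regular of dimension two and
$W=\bigcup A_i$ \cite[Proposition 3 and Lemma 12]{Ab1}.

\item[(F2)] (Embedded resolution of curves.) If $W/m_W=\kk$ and
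$0\ne f\in A$, then in some $A_i$ the element $f$ is a unit times a
monomial in a regular system of parameters \cite[Theorem 2]{Ab1}.

\item[(F3)] (Factorization.) A two dimensional regular local ring
which dominates $A$ and is dominated by $W$ is one of the $A_i$
\cite[Theorem 3]{Ab1}.

\item[(F4)] The valuation $\nu$ has finitely many extensions
$\nu_1,\dots,\nu_g$ to $K^*$. Their rings are the localizations, at
its maximal ideals, of the integral closure of $V$ in $K^*$
\cite[Chapter VI, \S7]{ZS}. In residue characteristic 0, their
ramification indices $e_j$ and residue degrees $f_j$ satisfy
$\sum e_jf_j=[K^*:K]$
\cite[Chapter VI, \S12, Theorem 24 and its Corollary]{ZS}.

\item[(F5)] The rational rank of $\nu^*$ and the transcendence degree
of $V^*/m_{V^*}$ over $\kk$ have sum at most 2
\cite[Chapter VI, \S10]{ZS}.
\end{itemize}

By (F5), either $\nu^*$ is divisorial, or $V^*/m_{V^*}=\kk$ and the
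rational rank is 1 or 2. Thus the list in Section \ref{statement} is
complete. Since $K^*/K$ is finite, $\nu$ has the same type as
$\nu^*$.

\begin{remark}\label{trivial}
(i) Suppose that $V^*$ is an increasing union of local rings
dominated by $V^*$. Then any algebraic local ring dominated by $V^*$
is dominated by all late members of the union, since it is a
localization of a finitely generated $\kk$-algebra.

(ii) A generating sequence in $A$ generates the ideal $m_A$, and its
values generate $\Sigma(A)$. Indeed, an element of value $\gamma>0$
is an $A$-linear combination of monomials of value at least $\gamma$,
and one of these must have value exactly $\gamma$.
\end{remark}

\begin{lemma}\label{monomials}
Suppose that $W/m_W=\kk$, and let $F\subset W\setminus\{0\}$ be
finite. For arbitrarily large $i$, the ring $A_i$ has regular
parameters $(s,t)$ such that each element of $F$ is a unit of $A_i$
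times a monomial in $s,t$. If $W$ has rational rank 1, the monomials
can be taken to be powers of $s$.
\end{lemma}

\begin{proof}
By (F1), $F\subset A_l$ for all large $l$. Apply (F2) to such an
$A_l$ and the product of the elements of $F$. Unique factorization
gives the first assertion.

In rational rank 1, scale the valuation so that the values of $s$ and
$t$ are integers. If they differ, then $(s,t/s)$ or $(s/t,t)$ is a
regular system of parameters of the next transform. The old
parameters are monomials in the new ones, and the sum of the two
values drops. So we eventually reach parameters $s,t$ of equal value.
In the transform after that, $s$ is a regular parameter and $t/s$ is
a unit.
\end{proof}

\subsection{Divisorial valuations}
If $\dim R=1$ then $R=V$. Otherwise $V$ is an iterated quadratic
transform of $R$ by (F1). The same applies to $S$ and $V^*$. So $V$
and $V^*$ are discrete valuation rings, and their regular parameters
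satisfy (1).

\subsection{Valuations of rational rank 2}

\begin{lemma}\label{independent}
Regular parameters $(s,t)$ of $A$ with rationally independent values
form a minimal generating sequence.
\end{lemma}

\begin{proof}
Expand $0\ne f\in A$ in $\hat A=\kk[[s,t]]$. Among the monomials that
occur, finitely many are minimal for divisibility; call them
$M_1,\dots,M_r$. Then $f\in(M_1,\dots,M_r)\hat A\cap A$, so
$f=\sum h_lM_l$ with $h_l\in A$. The constant term of $h_l$ is the
coefficient of $M_l$ in $f$, so $h_l$ is a unit. The $M_l$ have
distinct values, and so the least of them is the value of $f$. Thus
$f\in I_\gamma$ implies that all $M_l\in I_\gamma$. Minimality
follows from Remark \ref{trivial}(ii).
\end{proof}

Choose nonzero $w_1,w_2\in m_V$ with rationally independent values.
If $\nu^*$ has rank 2, choose $w_2$ with value in the proper nonzero
convex subgroup $\Delta$ of $\Gm^*$. By Lemma \ref{monomials}, up to
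units $w_1$ and $w_2$ are monomials in regular parameters $(u,v)$ of
a transform $\Rb$ of $R$. Hence $\nu(u)$ and $\nu(v)$ are
independent. By the same lemma and Remark \ref{trivial}(i), some
transform $\Sbar$ of $S$ dominates $\Rb$ and has regular parameters
$(x,y)$ with
$$u=x^ay^b\delta,\qquad v=x^cy^d\epsilon$$
for units $\delta,\epsilon$. The independence of $\nu(u),\nu(v)$
implies that of $\nu^*(x),\nu^*(y)$, and that $ad-bc\ne0$. Lemma
\ref{independent} now gives (3).

In rank 2, name $u,v$ so that $v$ divides $w_2$. By convexity,
$\nu(v)\in\Delta$. If $c$ and $d$ were both positive, then $\nu^*(x)$
and $\nu^*(y)$ would both lie in $\Delta$, which has rational rank 1.
So we may name $x,y$ so that $c=0$, and (2) holds.

\medskip
In the remaining sections we assume that $V^*/m_{V^*}=\kk$ and
$\Gm^*\subset\QQ$.

\section{Regularity of the normalization}\label{normalization}

\begin{proposition}\label{count}
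There are sequences of quadratic transforms $R\to\Rb$ and
$S\to\Sbar$ along $\nu^*$, with $\Sbar$ dominating $\Rb$, and regular
parameters $(u,v)$ of $\Rb$ and $(x,v)$ of $\Sbar$, such that
$$u=x^e\delta$$
for a unit $\delta\in\Sbar$, and the class of $\nu^*(x)$ generates
$\Gm^*/\Gm$. If $\Gm^*\cong\ZZ$, we may also require that $\nu^*(x)$
generate $\Gm^*$.
\end{proposition}

\begin{proof}
Let $\nu_1=\nu^*,\nu_2,\dots,\nu_g$ be the extensions of $\nu$ to
$K^*$, with rings $V_j$, value groups $\Gm_j\subset\QQ$ and indices
$e_j=[\Gm_j:\Gm]$. All residue fields equal $\kk$, so (F4) reads
\begin{equation}\label{fundamental}
e_1+\dots+e_g=n,\qquad\text{where } n=[K^*:K].
\end{equation}
Finitely generated subgroups of $\QQ$ are cyclic, and hence so is the
finite group $\Gm_j/\Gm$. Choose $0\ne z_j\in m_{V_j}$ whose value
generates it. If $\Gm^*\cong\ZZ$, let the value of $z_1$ generate
$\Gm^*$. Choose $w_j\in V$ with $\nu(w_j)=e_j\nu_j(z_j)$, so that
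$w_j/z_j^{e_j}$ is a unit of $V_j$.

\smallskip
{\it Step 1: the choice of $\Rb$.} Let $R_i$ be the $i$-th quadratic
transform of $R$ along $\nu$, and let $B_i$ be its integral closure
in $K^*$. The ideal $P_{ij}=m_{V_j}\cap B_i$ lies over $m_{R_i}$, so
it is maximal. Since $V=\bigcup R_i$, the integral closure of $V$ in
$K^*$ is $\bigcup B_i$. By (F4), it follows that
$V_j=\bigcup_i(B_i)_{P_{ij}}$ and that $P_{i1},\dots,P_{ig}$ are
distinct for large $i$. We can therefore choose $i$ so that the rings
$\Rb=R_i$, $B=B_i$ and $C_j=(B_i)_{P_{ij}}$ satisfy:
\begin{itemize}
\item[(a)] $C_1,\dots,C_g$ are localizations of $B$ at distinct
maximal ideals;
\item[(b)] $w_j/z_j^{e_j}$ is a unit of $C_j$ for each $j$, and $C_1$
dominates $S$;
\item[(c)] $\Rb$ has regular parameters $(u,v)$ such that each $w_j$
is a unit of $\Rb$ times a power $u^{m_j}$.
\end{itemize}
Indeed, (a) and (b) hold for all large $i$ (see Remark
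\ref{trivial}(i)), and (c) holds for arbitrarily large $i$ by Lemma
\ref{monomials}.

\smallskip
{\it Step 2: roots of $u$.} Let $d=\gcd(m_j,e_j)$. Then
$$(e_j/d)\,\nu_j(z_j)=(m_j/d)\,\nu(u)\in\Gm.$$
Since $\nu_j(z_j)$ has order $e_j$ modulo $\Gm$, we get $d=1$. Choose
integers $p_j,q_j$ with $p_jm_j+q_je_j=1$, and put
$x_j=z_j^{p_j}u^{q_j}\in K^*$. By (b) and (c), $z_j^{e_j}$ is a unit
of $C_j$ times $u^{m_j}$. Therefore
\begin{equation}\label{root}
u=x_j^{e_j}\delta_j\qquad\text{for a unit }\delta_j\in C_j.
\end{equation}
As $C_j$ is normal, (\ref{root}) shows that $x_j\in C_j$, and then
that $x_j\in m_{C_j}$. Taking values, we also find
\begin{equation}\label{value}
\nu_j(z_j)=m_j\,\nu_j(x_j).
\end{equation}

\smallskip
{\it Step 3: the count.} The ring $B$ is finite over $\Rb$. Its
localizations at maximal ideals are normal of dimension two, hence
Cohen--Macaulay, hence flat over the regular ring $\Rb$
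\cite[Theorems 23.8 and 23.1]{Mat}. So $B$ is a free $\Rb$-module of
rank $n$. By flatness $u$ is a nonzerodivisor on $C_j/vC_j$, and by
(\ref{root}) so is $x_j$. Filtering by the powers of $x_j$ gives
$$\dim_\kk C_j/(u,v)=e_j\dim_\kk C_j/(x_j,v).$$
The Artinian ring $B/(u,v)$ is the product of its localizations. So
(a) and (\ref{fundamental}) yield
$$
n=\dim_\kk B/(u,v)\ \ge\ \sum_{j=1}^g e_j\dim_\kk C_j/(x_j,v)
\ \ge\ \sum_{j=1}^g e_j=n.
$$
Thus $\dim_\kk C_j/(x_j,v)=1$ for each $j$. In other words, the two
dimensional local ring $C_j$ is regular, with parameters $(x_j,v)$.

Put $\Sbar=C_1$, $x=x_1$ and $\delta=\delta_1$. By (b) and (F3),
$\Sbar$ is an iterated quadratic transform of $S$ along $\nu^*$. The
assertions on $\nu^*(x)$ follow from (\ref{value}) and the choice of
$z_1$.
\end{proof}

\section{Criteria for generating sequences}\label{criteria}

In this section $A$ is a two dimensional algebraic regular local
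ring. It is dominated by a valuation $\omega$ of its quotient field,
with residue field $\kk$ and value group in $\QQ$. Note that if
$\omega(f)=\omega(h)$ for nonzero $f,h$, then
$\omega(f-ch)>\omega(f)$, where $c\in\kk$ is the residue of $f/h$.

Let $\mu>0$ be the least value of an element of $m_A$. Since
$m_A^N\subset I_{N\mu}$, the space $A/I_\beta$ is finite dimensional
for every $\beta\in\QQ$. Elements with distinct values less than
$\beta$ are linearly independent in it. Hence
\begin{equation}\label{finite}
\Sigma(A)\text{ has only finitely many elements below any bound.}
\end{equation}

\subsection{Discrete case}

\begin{lemma}\label{discrete}
Suppose that $\omega(t)$ generates the value group, that $(t,T_i)$ is
a regular system of parameters of $A$ for each $i\ge1$, and that
$\omega(T_i)\to\infty$. Then $\{t,T_1,T_2,\dots\}$ is a non-minimal
generating sequence.
\end{lemma}

\begin{proof}
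Scale so that $\omega(t)=1$. Given $N$, choose $i$ with
$\omega(T_i)\ge N$. The ring $A/(T_i)$ is a discrete valuation ring
with parameter $t$. So an element outside $(t^N,T_i)$ is congruent
modulo $T_i$ to a unit times $t^l$ with $l<N$, and has value $l$.
Thus $I_N=(t^N,T_i)$, and the sequence is a generating sequence. It
is not minimal, since the hypotheses survive the removal of $T_1$.
\end{proof}

\subsection{Non-discrete case}

\begin{lemma}\label{nondiscrete}
Suppose that the value group is not discrete. Nonzero elements $Q_i$
of $m_A$ form a generating sequence if and only if their values
generate $\Sigma(A)$.
\end{lemma}

\begin{proof}
Necessity is Remark \ref{trivial}(ii). For sufficiency, we first show
that for every $N$ there is $\beta$ with $I_\beta\subset m_A^N$.

The value group is generated by $\Sigma(A)$ and is not finitely
generated. So $\Sigma(A)$ meets infinitely many cosets of $\ZZ\mu$.
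Take $N$ of these cosets, and let $h_1,\dots,h_N\in A$ have as values
the least elements of $\Sigma(A)$ in them. Let $\beta$ exceed all
$\omega(h_l)$, and let $0\ne f\in I_\beta$ have $m_A$-adic order $r$.
Choose regular parameters $(s,t)$ with $\omega(s)=\mu$. For all but
finitely many $c\in\kk$, the parameter $z=s+ct$ has value $\mu$ and
its $m_A$-adic initial form does not divide that of $f$. For such a
$z$ we have $\dim_\kk A/(f,z)=r$.

A nontrivial $\kk$-linear combination of $h_1,\dots,h_N$ has value
$\omega(h_l)<\beta$ for some $l$. If it were equal to $af+bz$ with
$a,b\in A$, then $\omega(b)=\omega(h_l)-\mu$, against the choice of
$h_l$. So $h_1,\dots,h_N$ are linearly independent in $A/(f,z)$, and
$r\ge N$. This proves that $I_\beta\subset m_A^N$.

Now let $J\subset I_\gamma$ be the ideal generated by the monomials
in the $Q_i$ of value at least $\gamma$. Every nonzero
$f\in I_\gamma$ has the value of such a monomial, so we can raise its
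value by subtracting an element of $J$. By (\ref{finite}), repeating
this gives $f\in J+I_\beta$ for every $\beta$. Therefore
$I_\gamma\subset\bigcap_N(J+m_A^N)=J$, by Krull's intersection
theorem.
\end{proof}

\section{Toroidalization of generating sequences}

Let $\Rb$, $\Sbar$, $u$, $v$ and $x$ be as in Proposition
\ref{count}. If $e=1$, then $(u,v)$ are also regular parameters of
$\Sbar$. When $e=1$ and $\Gm^*$ is not discrete, we use this to name
them so that $\nu(u)\le\nu(v)$, and we take $x=u$.

\begin{lemma}\label{semigroup}
The semigroup $\Sigma(\Sbar)$ is generated by $\Sigma(\Rb)$ and
$\nu^*(x)$.
\end{lemma}

\begin{proof}
Put $L=\Rb+\Rb x+\dots+\Rb x^{e-1}$. The ring
$\Sbar/m_{\Rb}\Sbar=\Sbar/(x^e,v)$ is spanned over $\kk$ by
$1,x,\dots,x^{e-1}$. So $\Sbar=L+m_{\Rb}\Sbar$, and by iteration
$\Sbar=L+m_{\Rb}^N\Sbar$ for all $N$. Taking $N$ large, we see that
any nonzero $f\in\Sbar$ has the value of an element
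$\sum_{l<e}a_lx^l$ with $a_l\in\Rb$. The values of the nonzero terms
lie in distinct cosets of $\Gm$. Hence $\nu^*(f)=\nu(a_l)+l\nu^*(x)$
for some $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cases (1)--(3) were settled in Section \ref{easycases}.

Suppose that $\Gm^*\cong\ZZ$. Then $\Gm^*=\ZZ\nu^*(x)$, and its
subgroup $\Gm$ of index $e$ is $\ZZ\nu(u)$. Put $T_1=v$ and
$T_{i+1}=T_i-c_iu^{n_i}$, where $\nu(T_i)=n_i\nu(u)$ and $c_i\in\kk$
is the residue of $T_i/u^{n_i}$. By induction $(u,T_i)$ and $(x,T_i)$
are regular systems of parameters of $\Rb$ and $\Sbar$. In particular
$T_i\ne0$, so the recursion does not stop. The positive integers
$n_i$ strictly increase, and Lemma \ref{discrete} applied to both
rings gives (5).

Suppose now that $\Gm^*$ is not discrete. Call a nonzero element of
$\Sigma(\Rb)$ irreducible if it is not a sum of two nonzero elements
of $\Sigma(\Rb)$. By (\ref{finite}) the irreducible elements generate
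$\Sigma(\Rb)$. There are infinitely many, as $\Gm$ is not finitely
generated. List those different from $\nu(u)$ as
$\beta_1,\beta_2,\dots$, choose any $H_i\in\Rb$ with
$\nu(H_i)=\beta_i$, and put $H_0=x$.

By Lemma \ref{nondiscrete}, $\{u,H_1,H_2,\dots\}$ is a generating
sequence in $\Rb$. It generates $m_{\Rb}$ by Remark
\ref{trivial}(ii), and $u\notin m_{\Rb}^2$. So we may number the
$H_i$, $i\ge1$, so that $(u,H_1)$ is a regular system of parameters,
and take $H_1$ as the new $v$. Since $\nu(u)=e\nu^*(x)$, Lemmas
\ref{semigroup} and \ref{nondiscrete} show that $\{H_i\}_{i\ge0}$ is
a generating sequence in $\Sbar$.

For its minimality it suffices, by Remark \ref{trivial}(ii), to check
that no $\nu^*(H_i)$ lies in the semigroup generated by the other
values. This holds for $i=0$: if $e>1$ then $\nu^*(x)\notin\Gm$, and
if $e=1$ then $\nu^*(x)=\nu(u)$ is smaller than every $\beta_l$. For
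$i\ge1$, suppose that
$$\beta_i=b_0\,\nu^*(x)+\sum_{l\ge1,\ l\ne i}b_l\beta_l$$
with nonnegative integers $b_l$. Then $b_0\nu^*(x)\in\Gm$, so $e$
divides $b_0$ and $b_0\nu^*(x)=(b_0/e)\nu(u)$. Thus $\beta_i$ is a
sum of nonzero elements of $\Sigma(\Rb)$ different from $\beta_i$,
which contradicts its irreducibility. This proves (4).
\end{proof}

\begin{remark}
The characteristic was used only for the separability of $K^*/K$ and
for (\ref{fundamental}). The proof therefore also applies, over an
algebraically closed field of positive characteristic, to separable
extensions satisfying $\sum e_jf_j=[K^*:K]$; compare \cite{GK}. In
the presence of defect, Proposition \ref{count} can fail
\cite[Theorem 7.38]{CP}.
\end{remark}

\end{document}
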